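\documentclass[11pt,envcountsect]{llncs}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\def\eps{\varepsilon}
\def\Exp{\mathbb{E}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\poly{\mathrm{poly}}
\def\loc{\mathrm{loc}}
\def\kCSP{{\sc Max}-$k$-CSP}
\def\MC{{\sc Max}-CUT}

\title{Approximation Schemes for Almost Sparse CSPs:\\ Below the Exhaustive Sampling Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Fotakis, Lampis and Paschos (STACS~16) showed that \kCSP\ with $\Omega(n^{k-1+\delta})$ constraints can be $(1-\eps)$-approximated in time $2^{O(n^{1-\delta}\ln n/\eps^3)}$. Later techniques bring the exponent down to about $N=n^{1-\delta}/\eps^2$, the number of variables whose values they enumerate. We go below this bound. Our randomized scheme runs in time
\[
2^{O(N\lambda^{1/3}\log^2(2/\lambda))}\,\poly(n),\qquad \lambda=\frac{\log(1/\eps)}{\log N}.
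\]
The exponent is always $O(N)$, and it is $o(N)$ whenever $\eps\ge N^{-o(1)}$. The result holds for all smooth polynomials. Its proof is self-contained and adapts ideas from the recent refutations of the ETH. Using those refutations as a black box, we also obtain the exponent $O(N/(\eps^2\sqrt{\log N}))$. This is better for constant $\eps$, but it is $o(N)$ only when $\eps\gg(\log N)^{-1/4}$.

We also show that $N$, including its factor $\eps^{-2}$, is the right parameter. Under the randomized Satisfiability Hypothesis, the exponent cannot be reduced to $N^{1-\Omega(1)}$, even on dense instances.
\end{abstract}

\section{Introduction}

Most maximization CSPs are hard to approximate, and for many of them a random assignment is the best that polynomial time can offer \cite{H01}. Dense instances are the classical exception. Arora, Karger and Karpinski \cite{AKK99} gave a PTAS for \kCSP\ with $\Omega(n^k)$ constraints, and Fernandez de la Vega \cite{V96} gave one for dense \MC. Both use \emph{exhaustive sampling}: pick a few variables, try all their assignments, and extend each of them to the whole instance. Fotakis, Lampis and Paschos \cite{FLP16} carried the method over to instances with $\Omega(n^{k-1+\delta})$ constraints, and more generally to smooth polynomials. Their main theorem gives the ratio $1-\eps$ in time $2^{O(n^{1-\delta}\ln n/\eps^3)}$.

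Several other techniques apply in this range. To compare them, suppose that there are $\Delta n^{k-1}$ constraints, and let
\[ N=\frac{n}{\eps^2\Delta}. \]
Cut decompositions \cite{FK99,AVKK03} give running times with exponent $\tilde O(N)$. Correlation rounding \cite{YZ14,MR17,JKR19} uses $O(N)$ levels of the Sherali--Adams hierarchy, which gives the exponent $O(N\log(2+n/N))$. On dense instances, greedy algorithms \cite{MS08,Y14} achieve $O(1/\eps^2)=O(N)$. Another line of work shows that the optimum is preserved on a random subset of the variables \cite{AVKK03,RV07,BHHS11,BDV18}. It has recently reached the sample size $O(1/\eps^2)$ for dense instances \cite{BK26,BW26}, after which one can use brute force. None of these methods has an exponent below the order of $N$. Until recently, none was expected to: for a small constant $\eps$, the reduction of \cite{FLP16} shows that an exponent $o(N)$ for \MC\ contradicts the gap version of the Exponential Time Hypothesis (ETH).

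In October 2026 the ETH was refuted \cite{OAI26,Cla26}; see also \cite{MP26}. Our account of these manuscripts follows \cite{MIT26,GJ26}. CNF formulas of length $M$ can now be decided in time $2^{O(M/\sqrt{\log M})}$, and this extends to sparse {\sc Max}-3-SAT \cite{Maj26}. The gain is measured against the number of \emph{constraints}, however. A sample of $N$ variables needs about $N/\eps^2$ constraints to represent the instance, so the gain disappears once $\eps\le(\log N)^{-1/4}$.

\smallskip\noindent\textbf{Our contribution}: We give a $(1-\eps)$-approximation for \kCSP\ whose running time is
\[
2^{O(N\gamma(\lambda))}\poly(n),\qquad\text{where}\quad \gamma(\lambda)=\lambda^{1/3}\log^2(2/\lambda),\quad \lambda=\frac{\log(1/\eps)}{\log N}
\]
(Theorem~\ref{th:main}). The same bound holds in the setting of the main theorem of \cite{FLP16}. The function $\gamma$ is bounded and tends to $0$ with $\lambda$. Hence, for every constant $\delta<1$ and every $\eps\ge n^{-o(1)}$, instances with $\Omega(n^{k-1+\delta})$ constraints are approximated in time
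\[ 2^{o(n^{1-\delta}/\eps^2)}. \]
As far as we know, this is new already for \MC. We also record what the new SAT algorithms give as a black box, namely the exponent $O(n^{1-\delta}/(\eps^4\sqrt{\log n}))$. For constant $\eps$, this saves a factor of $\log^{3/2}n$ over the exponent of \cite{FLP16}. It is the only result here that relies on the correctness of \cite{OAI26,Cla26}.

One range is left open. If $\eps$ is polynomially small in $N$, then $\lambda$ is a constant and our exponent is $O(N)$. In particular, we do not improve the bound $2^{O(1/\eps^2)}$ for dense instances.

\smallskip\noindent\textbf{Techniques}: We begin by sampling $O(N)$ variables. Our sampling lemma uses the symmetrization argument of Rudelson and Vershynin \cite{RV07} and is close to the results of \cite{BK26,BW26}, so we claim no novelty for the fact that the optimum is preserved. We include a short proof because we need all densities, as well as a way to lift solutions.

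Instead of enumerating the assignments of the sample, we compute high moments of the objective function. Estimating a maximum by moments is a known device \cite{Bar02}, and so is isolating a few large directions of the coefficient tensor \cite{FK99,VKKV05}. We combine the two, so that moments of order only slightly above $N$ suffice, however small $\eps$ is.

The main step is to compute these moments exactly. We replace each occurrence of a variable by a linear form that depends on a parameter, and recover the answer by Hermite interpolation. This is the scheme of \cite{OAI26}, as described in \cite{GJ26}. The use of derivatives along a curve also appears in private information retrieval \cite{WY07}. We build the linear forms by interpolating parity on the middle layers of the hypercube, as Alman and Williams \cite{AW17} did for matrix rigidity. For instances of bounded degree our construction may well coincide with those of the ETH refutations, and we claim nothing new in that case. What we add is an algorithm whose cost is governed by the \emph{order of the moment}. The number of constraints per variable enters only through its logarithm, and low-rank side information can be carried along.

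\smallskip\noindent\textbf{Hardness}: The lower bounds of \cite{FLP16} were stated under the ETH, but their proofs need only the Satisfiability Hypothesis (SH) of Stearns and Hunt, which is still open \cite{SH90,MIT26}. They concern constant $\eps$. For dense instances, the gap between the exponents $1/\eps$ and $1/\eps^2$ is pointed out in \cite{JKR19}. Golowich \cite{Gol26} studies the dependence on $\eps$ for free games, which have large alphabets. In Section~\ref{s:lower} we show that, under the randomized SH, Boolean \kCSP\ requires the exponent $N^{1-o(1)}$ across the whole range of $\Delta$ and $\eps$.

\section{Notation and Preliminaries}\label{s:prelim}

The arity $k$ is a constant, and hidden constants may depend on it. We write $\log$ for $\log_2$, $\|\cdot\|$ for the Euclidean norm, and $\poly$ for a polynomial in the bit length of the input. All input numbers are rational.

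\smallskip\noindent{\bf Optimization Problem.}
We maximize a multilinear polynomial $p(x)=\sum_{|I|\le k}c_Ix^I$ over $\{-1,1\}^n$, where $x^I=\prod_{i\in I}x_i$. The optimum is denoted by $\max p$. Since $p$ is affine in each coordinate, a point of $[-1,1]^n$ can be rounded to a vertex, one coordinate at a time, without decreasing $p$. We use two measures of size:
\[ \|p\|_1=\sum_{I\ne\emptyset}|c_I|,\qquad \Phi(p)^2=\sum_I |I|\,n^{|I|}c_I^2 . \]
Let $B=B(p)$ be the matrix with a row for each $J\subseteq[n]$ with $|J|<k$ and a column for each $i\in[n]$. Its entries are $B_{J,i}=n^{|J|/2}c_{J\cup\{i\}}$ if $i\notin J$, and $0$ otherwise. The matrix $B^\top B$ is rational, and its trace is $\|B\|_F^2=\Phi(p)^2/n$.

\begin{proposition}\label{pr:lip}
If $x,y\in\mathbb R^n$ satisfy $\|x\|^2,\|y\|^2\le\rho n$, then $|p(x)-p(y)|\le e^{\rho/2}\|B(x-y)\|$.
\end{proposition}
\begin{proof}
For $u$ on the segment from $y$ to $x$, we have $\langle\nabla p(u),x-y\rangle=\sum_J n^{-|J|/2}u^J\,(B(x-y))_J$. Also, $\sum_J n^{-|J|}(u^J)^2\le\sum_{j\ge0}(\|u\|^2/n)^j/j!\le e^\rho$. Apply Cauchy--Schwarz and integrate along the segment.
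\qed\end{proof}

\noindent{\bf Smooth Polynomials and CSPs.}
Following \cite{AKK99,FLP16}, a degree-$k$ polynomial over $\{0,1\}^n$ is \emph{$\beta$-smooth} if its coefficients of degree $j$ are at most $\beta n^{k-j}$ in absolute value. It is \emph{$\delta$-bounded} if the absolute values of its coefficients sum to $O(\beta n^{k-1+\delta})$. We treat $\beta$ as a constant. Making the polynomial multilinear and passing to $\pm1$ variables gives $|c_I|=O(n^{k-|I|})$. Since $\Phi(p)^2\le k\,\|p\|_1\max_{I\neq\emptyset} n^{|I|}|c_I|$, we get
\begin{equation}\label{eq:smooth}
\|p\|_1=O(n^{k-1+\delta}),\qquad \Phi(p)^2=O(n^{2k-1+\delta}).
\end{equation}
An instance of \kCSP\ has $m$ satisfiable Boolean constraints, each on $k$ distinct variables. Each set of $k$ variables carries $O(1)$ constraints, which is automatic if constraints are not repeated. The Fourier expansion $p$ of the number of satisfied constraints has $|c_I|=O(n^{k-|I|})$, and so
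\begin{equation}\label{eq:csp}
\|p\|_1\le2^km,\qquad \Phi(p)^2=O(n^km),\qquad \max p\ge2^{-k}m .
\end{equation}

\noindent{\bf Standard Tools.}
There are $\binom{a+r}{r}$ monomials of degree at most $a$ in $r$ variables. We use the estimate
\begin{equation}\label{eq:binom}
\tbinom{a+r}{r}\le\big(e(1+a/r)\big)^r ,
\end{equation}
whose right-hand side increases with $r$. A set $\mathcal A\subseteq\mathbb N^R$ is \emph{down-closed} if decreasing a coordinate of a member gives a member. The contraction principle \cite[Section~4.2]{LT91} states that, for a bounded set $U\subseteq\mathbb R^r$ and independent uniform signs $\sigma_j$,
\begin{equation}\label{eq:contraction}
\Exp\sup_{u\in U}\sum_j\sigma_j|u_j|\le\Exp\sup_{u\in U}\sum_j\sigma_ju_j .
\end{equation}
Finally, a convex quadratic function can be minimized exactly over a box in polynomial time \cite{KTK80}.

\section{The Example of \MC: Outline and Main Ideas}

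This section is an informal overview, and the proofs follow in Sections~\ref{s:moments} and~\ref{s:poly}. Consider \MC\ on a graph of average degree $\Delta$. The algorithm has three steps.
\begin{enumerate}
\item We keep $s=\Theta(n/(\eps^2\Delta))$ random vertices. They induce a graph of average degree about $d=1/\eps^2$. It suffices to solve this graph within an additive error of about $\eps ds=\sqrt d\,s$.
\item Let $A$ be its adjacency matrix. A cut of the required quality can be read off from sums of $\exp(-y^\top Ay/\sqrt d)$ over subcubes. If $A$ has operator norm $O(\sqrt d)$, the exponential can be replaced by its Taylor polynomial of degree $O(s)$, \emph{whatever the value of $d$}. In general, at most $s/L^2$ eigenvalues exceed $L\sqrt d$ in absolute value. We treat them separately and use degree $O(sL)$ for the rest.
\item It remains to compute moments of $y^\top Ay$. We place the vertices on a hypercube of dimension $\ell=\Theta(\log s)$. Up to a correction of small rank, $A$ equals a matrix that connects only vertices at Hamming distance about $\sqrt{\ell\log d}$. So in each term of a moment, some coordinate of the hypercube is crossed by only a $\sqrt{\log d/\ell}$ fraction of the factors. Along that coordinate, the sum almost splits into independent parts.
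\end{enumerate}

\section{Exact Moments of Sparse Polynomials}\label{s:moments}

Throughout this section, $s$ and $d\ge2$ are integers, and $L\ge2$ is a power of two such that
\begin{equation}\label{eq:L}
L^6\log^3L\le\frac{\log s}{\log d}.
\end{equation}
Put $T=24sL$. We are given
\[ f(y)=\sum_{h=1}^{M}a_hy^{I_h},\qquad M\le ds,\quad 1\le|I_h|\le k,\quad y\in\{-1,1\}^s . \]
We are also given a matrix $V\in\Q^{R\times s}$, an explicit nonempty down-closed set $\mathcal A\subseteq\mathbb N^R$, and a subcube $C\subseteq\{-1,1\}^s$. Our goal is to compute the \emph{mixed moments}
\begin{equation}\label{eq:moments}
\sum_{y\in C}f(y)^t\,(Vy)^\alpha\qquad(0\le t\le T,\ \alpha\in\mathcal A).
\end{equation}
We may assume that $s$ exceeds a large constant depending on $k$. Set
\[
b=2\log L,\qquad Q=\Big\lfloor\frac{\log s}{(k+3)b}\Big\rfloor,\qquad \ell=Qb,\qquad
D=\Big\lceil\sqrt{\tfrac{\ell}{2}\ln(6k^2dL^4)}\Big\rceil .
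\]
By (\ref{eq:L}), $b=O(\log\log s)$. Hence $\ell=\Theta(\log s)$, and also $2^{(k+3)\ell}\le s$. Since $\ln(6k^2dL^4)=O(\log d\cdot\log L)$, condition (\ref{eq:L}) gives
\begin{equation}\label{eq:DQ}
\frac DQ=\frac{Db}{\ell}=O\Big(\sqrt{\tfrac{\log d}{\log s}}\,\log^{3/2}L\Big)=O(L^{-3}).
\end{equation}

\subsection{Making the Polynomial Local}

For $a\in\F_2^\ell$, let $X^a$ be the shift operator $(X^aF)(v)=F(v+a)$ on functions defined on $\F_2^\ell$. We first show that every shift is close, in rank, to an operator of short range.

\begin{lemma}\label{l:shift}
For each $a\in\F_2^\ell$, we can compute in time $\poly(s)$ rational matrices $K_a$ and $W_a$ with $X^a=K_a+W_a$ such that $K_a(v,u)=0$ whenever $u$ and $v$ are at Hamming distance more than $2D$, and $\mathrm{rank}\,W_a\le2e^{-2D^2/\ell}\,2^\ell$.
\end{lemma}
\begin{proof}
For $a=0$, take $K_a=I$. Otherwise, let $|a|$ be the Hamming weight of $a$, and let $Y=\frac12\sum_{j:a_j=1}(I-X^{e_j})$. For $S\subseteq[\ell]$, the character $u\mapsto(-1)^{\sum_{j\in S}u_j}$ is an eigenvector of $Y$ with eigenvalue $w_S=|\{j\in S:a_j=1\}|$. It is also an eigenvector of $X^a$, with eigenvalue $(-1)^{w_S}$.

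Let $\pi$ be a polynomial of degree at most $2D$ with $\pi(w)=(-1)^w$ for all integers $w$ such that $|w-|a|/2|\le D$. There are at most $2D+1$ such integers, so $\pi$ exists. Put $K_a=\pi(Y)$. Each multiplication by $Y$ moves a distance of at most one, which gives the support condition. The matrix $W_a=X^a-K_a$ annihilates every character with $|w_S-|a|/2|\le D$. By Hoeffding's inequality, the other characters form a fraction of at most $2e^{-2D^2/|a|}\le2e^{-2D^2/\ell}$.
\qed\end{proof}

An \emph{occurrence} is a pair $(h,i)$ with $i\in I_h$. We now assign a \emph{location} in $\F_2^\ell$ to each variable and to each monomial, and apply the lemma to many occurrences at once.

\begin{lemma}\label{l:local}
In polynomial time we can compute locations $\loc(i)$ of the variables and $\loc(h)$ of the monomials, a rational matrix $V'$ with $R'\le2s/L^2$ rows, and linear forms $P_{h,i}$ and $H_{h,i}$, with the following properties.
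\begin{enumerate}
\item Each location holds at most $2s/2^\ell$ variables.
\item For each occurrence, $y_i=P_{h,i}(y)+H_{h,i}(V'y)$ holds identically in $y$.
\item $P_{h,i}$ involves only variables located within distance $2D$ of $\loc(h)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Spread the variables evenly over the locations. Call a variable \emph{heavy} if it has more than $kdL^2$ occurrences, and \emph{light} otherwise. There are at most $s/L^2$ heavy variables. We make each of them a coordinate of $V'y$, and set $P_{h,i}=0$ for their occurrences.

The \emph{type} of a monomial is the set of locations of its light variables. There are at most $2^{k\ell}\le s/4^\ell$ nonempty types. Spread the monomials of each type evenly over the locations. Now fix locations $u$ and $v$. At most $(2s/2^\ell)kdL^2$ monomials have $u$ in their type, so at most $2kdL^2s/4^\ell+s/4^\ell$ of them are placed at $v$. Therefore the number of light occurrences $(h,i)$ with $\loc(i)=u$ and $\loc(h)=v$ is at most
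\[ \Gamma=\lfloor3k^2dL^2s/4^\ell\rfloor . \]

For each $a\in\F_2^\ell$, split the light occurrences with $\loc(i)+\loc(h)=a$ into $\Gamma$ \emph{bundles}, so that the locations $\loc(i)$ within a bundle are distinct. For a bundle, define $F(u)=y_i$ if it contains an occurrence $(h,i)$ with $\loc(i)=u$, and $F(u)=0$ otherwise. For an occurrence $(h,i)$ of this bundle, with $v=\loc(h)$, we have
\[ y_i=F(v+a)=(K_aF)(v)+(W_aF)(v). \]
Let $P_{h,i}$ be the first summand. It has property 3 by Lemma~\ref{l:shift}. The second summands of one bundle are linear forms in $y$ that span a space of dimension at most $\mathrm{rank}\,W_a$. Over all bundles, the dimension is at most
\[ 2^\ell\Gamma\cdot2e^{-2D^2/\ell}2^\ell\le6k^2dL^2s\,e^{-2D^2/\ell}\le s/L^2 , \]
by the choice of $D$. We add a basis of this space to the rows of $V'$.
\qed\end{proof}

\subsection{Splitting the Sum by Interpolation}

Divide the $\ell$ coordinates into $Q$ \emph{blocks} of size $b$, numbered $1,\dots,Q$. Let $\tau$ be an indeterminate. We obtain $P^\tau_{h,i}$ from $P_{h,i}$ by multiplying the coefficient of each variable $y_{i'}$ by
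\[ \prod_{j}\,(1-\tau/j), \]
where $j$ ranges over the blocks in which $\loc(i')$ and $\loc(h)$ differ. For a nonzero coefficient there are at most $2D$ such blocks. Define
\[
f_\tau(y)=\sum_ha_h\prod_{i\in I_h}\big(P^\tau_{h,i}(y)+H_{h,i}(V'y)\big),\qquad
F_{t,\alpha}(\tau)=\sum_{y\in C}f_\tau(y)^t(Vy)^\alpha .
\]
Then $f_0=f$, so the moments (\ref{eq:moments}) are the values $F_{t,\alpha}(0)$. Each $F_{t,\alpha}$ has degree at most $2kDT$. Put
\[ \mu=\lfloor2kDT/Q\rfloor . \]
By (\ref{eq:DQ}), $\mu=O(s/L^2)$. Since $Q(\mu+1)>2kDT$, the polynomial $F_{t,\alpha}$ is determined by its Taylor coefficients of orders $0,\dots,\mu$ at the points $1,\dots,Q$.

\begin{lemma}\label{l:taylor}
For each $j\in[Q]$, the polynomials $F_{t,\alpha}(j+\zeta)\bmod\zeta^{\mu+1}$, for all $t\le T$ and $\alpha\in\mathcal A$, can be computed in time $2^{O(s\log L/L^2)}\poly$.
\end{lemma}
\begin{proof}
Partition the variables and the monomials into $2^b=L^2$ \emph{groups}, according to block $j$ of their locations. Each group $g$ has at most $2s/L^2$ variables, and we write $y_g$ for their values. Substitute $\tau=j+\zeta$. If $i'$ and $h$ lie in different groups, then the coefficient of $y_{i'}$ in $P^{j+\zeta}_{h,i}$ contains the factor $1-\tau/j=-\zeta/j$.

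Introduce indeterminates $\omega=(\omega_1,\dots,\omega_s)$ and $z=(z_1,\dots,z_{R'})$. For a group $g$, take the part of $f_{j+\zeta}$ that comes from the monomials of $g$. Replace $V'y$ by $z$. Inside the forms $P^{j+\zeta}_{h,i}$, replace each variable $y_{i'}$ outside $g$ by $\omega_{i'}$. For each assignment $y_g$, the result is a polynomial $\phi_g(y_g)\in\Q[\zeta,z,\omega]$. Let $\phi(y)=\sum_g\phi_g(y_g)$. It has two properties.
\begin{itemize}
\item[(a)] Substituting $z=V'y$ and $\omega=y$ in $\phi(y)$ gives $f_{j+\zeta}(y)$.
\item[(b)] Every monomial of $\phi(y)$ has degree at most $k$ in $z$, and its degree in $\omega$ is at most its degree in $\zeta$.
\end{itemize}
By (b), for $t\le T$ the polynomial $\phi(y)^t\bmod\zeta^{\mu+1}$ contains only monomials $z^{\alpha'}\omega^{\alpha''}$ with $|\alpha'|\le kT$ and $|\alpha''|\le\mu$. Let $\mathcal E$ be the set of triples $(\alpha,\alpha',\alpha'')$ that satisfy these two bounds and have $\alpha\in\mathcal A$. By (\ref{eq:binom}),
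\[ |\mathcal E|=|\mathcal A|\binom{kT+R'}{R'}\binom{s+\mu}{\mu}\le|\mathcal A|\,2^{O(s\log L/L^2)} . \]

The linear map $\mathcal Ly=(Vy,V'y,y)$ is a sum $\sum_g\mathcal L_gy_g$ of contributions of the groups. Take a further indeterminate $\theta$, and a vector $\eta$ with one indeterminate for each coordinate of $\mathcal Ly$. Since $C$ is a product of subcubes $C_g$, we have the identity of formal power series
\begin{equation}\label{eq:product}
\mathcal G:=\sum_{y\in C}\exp\big(\theta\phi(y)+\langle\eta,\mathcal Ly\rangle\big)
=\prod_g\ \sum_{y_g\in C_g}\exp\big(\theta\phi_g(y_g)+\langle\eta,\mathcal L_gy_g\rangle\big).
\end{equation}
Write $[\cdot]$ for the extraction of a coefficient. The coefficient of $\theta^t\eta^{(\alpha,\alpha',\alpha'')}$ in the term of $y$ on the left is
\[ \frac{\phi(y)^t\,(Vy)^\alpha(V'y)^{\alpha'}y^{\alpha''}}{t!\,\alpha!\,\alpha'!\,\alpha''!}. \]
Together with (a), this gives, for every $\rho\le\mu$,
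\begin{equation}\label{eq:extract}
[\zeta^\rho]F_{t,\alpha}(j+\zeta)=t!\,\alpha!\sum_{|\alpha'|\le kT}\ \sum_{|\alpha''|\le\mu}\alpha'!\,\alpha''!\,
\big[\theta^t\zeta^\rho z^{\alpha'}\omega^{\alpha''}\eta^{(\alpha,\alpha',\alpha'')}\big]\mathcal G .
\end{equation}

It therefore suffices to keep the monomials that have degree at most $T$ in $\theta$, at most $\mu$ in $\zeta$, at most $kT$ in $z$ and at most $\mu$ in $\omega$, and whose exponent of $\eta$ lies in $\mathcal E$. This set of monomials is down-closed, so discarding all others is a ring homomorphism. The quotient ring has dimension at most $(T+1)(\mu+1)|\mathcal E|^2$, and a ring operation takes a number of arithmetic operations polynomial in this dimension.

We evaluate the right-hand side of (\ref{eq:product}) in the quotient ring. It has $L^2$ factors, each a sum of at most $2^{2s/L^2}$ exponentials. Each exponential is a Taylor sum of polynomial length, because every term of its argument contains $\theta$ or a coordinate of $\eta$. All numbers that arise have polynomial bit length. Indeed, they are sums of at most $2^{\poly}$ products of polynomially many factors, and these factors have a common denominator of polynomial length. Finally, we apply (\ref{eq:extract}).
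\qed\end{proof}

\subsection{Putting Everything Together}

We apply Lemma~\ref{l:taylor} for $j=1,\dots,Q$. We then recover each $F_{t,\alpha}$ by Hermite interpolation, which is a linear system of polynomial size, and evaluate it at $0$. This proves the following.

\begin{theorem}\label{th:moments}
Under condition (\ref{eq:L}), all the mixed moments (\ref{eq:moments}) can be computed exactly and deterministically in time $2^{O(s\log L/L^2)}\poly$. The last factor is polynomial in the size of $f$, $V$ and $\mathcal A$.
\end{theorem}

\section{Approximate Maximization of Smooth Polynomials}\label{s:poly}

We first reduce the number of variables, then the number of monomials, and finally express the remaining problem through mixed moments.

\subsection{Sampling the Variables}

\begin{lemma}\label{l:sample}
Let $s\le n$ be powers of two, and let $p$ be a multilinear polynomial of degree at most $k$ in $n$ variables. In randomized polynomial time we can construct a multilinear polynomial $q$ of degree at most $k$ in $s$ variables, with $\Exp\,\Phi(q)^2\le\Phi(p)^2$ and $\Exp\|q\|_1\le\|p\|_1$. Moreover, there is a random variable $\xi\ge0$ with $\Exp\,\xi\le20\,\Phi(p)/\sqrt s$ such that every $y\in\{-1,1\}^s$ can be lifted in polynomial time to an $x\in\{-1,1\}^n$ with
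\[ \max p-p(x)\le\max q-q(y)+\xi . \]
\end{lemma}
\begin{proof}
We first describe how to halve the number of variables. Take independent uniform signs $\sigma_1,\dots,\sigma_{n/2}$. Let $S$ contain $2j-1$ if $\sigma_j=1$, and $2j$ otherwise. For $y\in\mathbb R^S$, let $\tilde y\in\mathbb R^n$ equal $2y$ on $S$ and $0$ elsewhere. Define
\[ p_S(y)=p(\tilde y)=\sum_{I\subseteq S}2^{|I|}c_Iy^I . \]
A set $I$ is contained in $S$ with probability at most $2^{-|I|}$, and $p_S$ has $n/2$ variables. Hence $\Exp\|p_S\|_1\le\|p\|_1$ and $\Exp\,\Phi(p_S)^2\le\Phi(p)^2$.

Let $b_1,\dots,b_n$ be the columns of $B=B(p)$. Consider the convex sets
\[ Z=\{Bx:x\in[-1,1]^n\},\qquad Z_S=\{B\tilde y:y\in[-1,1]^S\}. \]
Their support functions in direction $\theta$ are $\sum_i|\langle\theta,b_i\rangle|$ and $2\sum_{i\in S}|\langle\theta,b_i\rangle|$. So the largest distance from a point of $Z_S$ to $Z$ is
\[ \delta_1=\sup_{\|\theta\|\le1}\sum_j\sigma_j\big(|\langle\theta,b_{2j-1}\rangle|-|\langle\theta,b_{2j}\rangle|\big). \]
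The largest distance $\delta_2$ from a point of $Z$ to $Z_S$ is given by the same expression with $-\sigma$ in place of $\sigma$. We split the supremum in two and apply (\ref{eq:contraction}) to each part:
\[ \Exp\,\delta_2=\Exp\,\delta_1\le\Exp\Big\|\sum_j\sigma_jb_{2j-1}\Big\|+\Exp\Big\|\sum_j\sigma_jb_{2j}\Big\|\le\sqrt2\,\|B\|_F=\sqrt{2/n}\;\Phi(p). \]

For $y\in[-1,1]^S$ we have $\|\tilde y\|^2\le2n$, so Proposition~\ref{pr:lip} applies with $\rho=2$. It gives $\max p_S\ge\max p-e\delta_2$. To lift a vertex $y$, we minimize $\|B(x-\tilde y)\|^2$ over $x\in[-1,1]^n$ and round the minimizer. The resulting vertex has value at least $p_S(y)-e\delta_1$. One halving thus adds at most $e(\delta_1+\delta_2)$ to the error, and this has expectation at most $8\Phi(p)/\sqrt n$.

Repeat the halving until $s$ variables remain, and let $\xi$ be the sum of the added errors. By Jensen's inequality, the expectation of $\Phi$ is at most $\Phi(p)$ at every stage. Therefore $\Exp\,\xi\le8\Phi(p)\sum_{i\ge1}(2^is)^{-1/2}\le20\,\Phi(p)/\sqrt s$.
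\qed\end{proof}

\subsection{Sampling the Monomials}

\begin{lemma}\label{l:sparse}
Let $q$ be a nonzero multilinear polynomial in at most $s$ variables, with no constant term. Let $M\ge4s\|q\|_1^2$. Draw $I_1,\dots,I_M$ independently, with probabilities proportional to the absolute values of the coefficients $c_I$ of $q$, and put
\[ f(y)=\frac{\|q\|_1}{M}\sum_{h=1}^M\mathrm{sign}(c_{I_h})\,y^{I_h}. \]
Then $|f-q|\le1$ on the whole cube, except with probability at most $2^{s+1}e^{-2s}$.
\end{lemma}
\begin{proof}
For a fixed $y$, the value $f(y)$ is an average of $M$ independent terms, each with mean $q(y)$ and absolute value $\|q\|_1$. By Hoeffding's inequality, it deviates from $q(y)$ by more than $1$ with probability at most $2\exp(-M/(2\|q\|_1^2))\le2e^{-2s}$. Take a union bound over $y$.
\qed\end{proof}

\subsection{From Moments to a Near-Optimal Assignment}

The quantity $\Phi(f)$ may be much larger than $\Phi(q)$, so we keep both polynomials. We use $f$ for its sparsity and $q$ for its spectral structure.

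\begin{lemma}\label{l:optimize}
Let $s,d,L$ satisfy (\ref{eq:L}). Let $q$ be a multilinear polynomial of degree at most $k$ in $r\le s$ variables, with $q(0)=0$ and $\Phi(q)^2\le s$. Let $f$ be a sum of at most $ds$ nonconstant monomials of degree at most $k$, such that $|f-q|\le1$ on $\{-1,1\}^r$. Then a vertex $\hat y$ with $f(\hat y)\ge\max f-2$ can be found deterministically in time $2^{O(s\log L/L^2)}\poly$.
\end{lemma}
\begin{proof}
\emph{Separating the scales.} Let $B=B(q)$ and $G=B^\top B$, so that $\mathrm{tr}\,G\le s/r$. Put $j_0=\log L$ and $J=\lceil\log_4s\rceil$. For $j_0\le j\le J$, use symmetric Gaussian elimination over $\Q$ to write
\[ G-(4^j/r)I=\sum_i\kappa_iv_iv_i^\top \]
with linearly independent vectors $v_i$. Let $U'_j$ be the span of those $v_i$ that have $\kappa_i>0$. By Sylvester's law of inertia, $\dim U'_j$ is the number of eigenvalues of $G$ above $4^j/r$. This number is at most $s/4^j$, and it is $0$ for $j=J$. Every $v$ orthogonal to $U'_j$ satisfies $\|Bv\|^2\le(4^j/r)\|v\|^2$.

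Let $U_j=U'_j+\dots+U'_J$. These spaces are nested, $R_j:=\dim U_j\le2s/4^j$, and $U_J=\{0\}$. Let $\Pi_j$ be the orthogonal projection onto $U_j$. For a vertex $y$, both $\Pi_jy$ and $y-\Pi_jy$ have squared norm at most $r$. So Proposition~\ref{pr:lip} gives $|q(y)-q(\Pi_jy)|\le\sqrt e\,2^j$. Define
\[ w(y)=f(y)-q(\Pi_{j_0}y),\qquad u_j(y)=q(\Pi_jy)-q(\Pi_{j+1}y)\quad(j_0\le j<J). \]
On the cube we then have
\begin{equation}\label{eq:scales}
f=w+\sum_{j=j_0}^{J-1}u_j,\qquad |w|\le3L,\qquad |u_j|\le5\cdot2^j .
\end{equation}

\emph{A polynomial weight.} Let $e_t(a)=\sum_{i\le t}a^i/i!$. If $A\ge1$ is an integer and $|a|\le A$, then
\[ |e_{8A}(a)-e^a|\le\sum_{i>8A}(eA/i)^i\le\sum_{i>8A}e^{-i}\le\tfrac12e^{-A}, \]
so $e_{8A}(a)$ is within a factor of $2$ of $e^a$. Define
\[ \Psi(y)=e_{24sL}\big(s\,w(y)\big)\prod_{j=j_0}^{J-1}e_{40s2^j}\big(s\,u_j(y)\big). \]
There are at most $J$ factors, so (\ref{eq:scales}) implies that every vertex $y$ satisfies
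\begin{equation}\label{eq:weight}
2^{-J}e^{sf(y)}\le\Psi(y)\le2^Je^{sf(y)} .
\end{equation}

\emph{Summing the weight.} Choose a rational matrix $V$ with $R_{j_0}$ rows such that, for every $j$, its first $R_j$ rows form a basis of $U_j$. Then $q(\Pi_jy)$ is a polynomial of degree at most $k$ in the first $R_j$ coordinates of $Vy$. Hence $\Psi$ is a polynomial in $f(y)$ and $Vy$, and its degree in $f(y)$ is at most $T=24sL$.

Call the coordinates of $Vy$ with index in $(R_{j+1},R_j]$ \emph{level $j$}. They appear only in $w$ and in $u_{j_0},\dots,u_j$. The total degree of $\Psi$ in level $j$ is therefore at most
\[ k\Big(24sL+\sum_{i\le j}40s2^i\Big)\le104ks2^j . \]
Let $\mathcal A$ be the set of exponents that obey this bound on every level. It is down-closed, and by (\ref{eq:binom}),
\[ \log|\mathcal A|\le\sum_{j\ge j_0}\frac{2s}{4^j}\log\big(e(1+52k\,8^j)\big)=O(s\log L/L^2). \]
We can thus expand $\Psi$, within the claimed time, as a linear combination of the products $f(y)^t(Vy)^\alpha$ with $t\le T$ and $\alpha\in\mathcal A$. Theorem~\ref{th:moments} then gives the sum of $\Psi$ over any subcube. (If $r<s$, we add unused variables and fix them to $1$.)

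\emph{Finding the assignment.} Fix the variables one at a time, always choosing the half with the larger sum. Since $\Psi$ is positive, the final vertex satisfies $\Psi(\hat y)\ge2^{-s}\max\Psi$. By (\ref{eq:weight}), $f(\hat y)\ge\max f-(s+2J)\ln2/s\ge\max f-2$.
\qed\end{proof}

\subsection{The Final Algorithmic Result}

Recall that $\gamma(\lambda)=\lambda^{1/3}\log^2(2/\lambda)$. On $(0,1]$, changing $\lambda$ by a constant factor changes $\gamma(\lambda)$ by at most a constant factor. Part (ii) of the next theorem uses the following result of \cite{OAI26,Cla26}, in the form reported in \cite{MIT26}: \emph{satisfiability of a CNF formula of length $M$ can be decided in time $2^{O(M/\sqrt{\log M})}$.}

\begin{theorem}\label{th:general}
Let $p$ be an $n$-variate multilinear polynomial of degree at most $k$. Let $E>0$ and $2\le\Lambda\le N$ be such that $\Phi(p)^2\le NE^2$ and $\|p\|_1\le\Lambda E$. Put $\lambda=\log\Lambda/\log N$. With probability at least $1-2^{-n}$, we can find $x\in\{-1,1\}^n$ with $p(x)\ge\max p-E$
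\begin{itemize}
\item[(i)] in time $2^{O(N\gamma(\lambda))}\poly$;
\item[(ii)] in time $2^{O(N\Lambda^2/\sqrt{\log N})}\poly$, using the SAT algorithm above.
\end{itemize}
\end{theorem}
\begin{proof}
Drop the constant term and rescale so that $E=5$. Add unused variables to make $n$ a power of two. Now $\Phi(p)^2\le25\cdot2^kN$. Let $s$ be the least power of two with $s\ge10^6\,2^kN$, so that $\Phi(p)/\sqrt s\le1/200$.

If $s<n$, apply Lemma~\ref{l:sample}. Otherwise take $q=p$ and $\xi=0$. By Markov's inequality, with probability at least $3/4$ we have
\[ \xi\le1,\qquad\Phi(q)^2\le s,\qquad\|q\|_1\le50\Lambda . \]
We abandon the run if one of the last two inequalities fails. The case $q=0$ is trivial. Otherwise put $d=\lceil10^4\Lambda^2\rceil$, and apply Lemma~\ref{l:sparse} with $M=ds$ to obtain $f$. With probability at least $2/3$ overall, we have both $\xi\le1$ and $|f-q|\le1$. In this event, any $\hat y$ with $f(\hat y)\ge\max f-2$ has $q(\hat y)\ge\max q-4$, and so it lifts to an $x$ with $p(x)\ge\max p-5$. Taking the best of $n$ independent runs gives the claimed probability. It remains to find $\hat y$.

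(i) Let $\lambda'=\log d/\log s=\Theta(\lambda)$. If $\lambda'>1/64$, then $\gamma(\lambda)=\Omega(1)$, and we maximize $f$ by enumeration in time $2^s\poly$. Otherwise $L=2$ satisfies (\ref{eq:L}). Let $L$ be the largest power of two that does, and apply Lemma~\ref{l:optimize}. Its running time does not depend on whether $|f-q|\le1$ holds. By maximality, $(2L)^6\log^3(2L)>1/\lambda'$, that is, $L^{-2}<4(\lambda')^{1/3}\log(2L)$. We also have $2L\le2/\lambda'$. Therefore $s\log L/L^2=O(s\gamma(\lambda'))=O(N\gamma(\lambda))$.

(ii) Maximizing $f$ amounts to satisfying as many as possible of $M$ parity constraints, each on at most $k$ variables. A circuit of size $O(M)$ evaluates the parities, counts the satisfied ones, and compares the count with a threshold. This circuit translates into a CNF formula of length $O(M)$. Binary search and self-reduction then give a maximizer of $f$ with polynomially many SAT calls. Finally, $M=O(N\Lambda^2)$ and $M\ge N$.
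\qed\end{proof}

\begin{theorem}\label{th:main}
Let $0<\eps\le1/2$, and consider either of the following tasks.
\begin{itemize}
\item[(a)] Given a $\beta$-smooth $\delta$-bounded polynomial of degree $k$, maximize it over $\{0,1\}^n$ within an additive error of $\eps n^{k-1+\delta}$. Here put $N=n^{1-\delta}/\eps^2$.
\item[(b)] Given an instance of \kCSP\ with at least $\Delta n^{k-1}$ constraints, where $0<\Delta\le n$, find a $(1-\eps)$-approximate assignment. Here put $N=n/(\eps^2\Delta)$.
\end{itemize}
Let $\lambda=\log(1/\eps)/\log N$. The task can be solved, with probability at least $1-2^{-n}$, in time
\[ 2^{O(N\lambda^{1/3}\log^2(2/\lambda))}\,\poly . \]
Using the SAT algorithm of \cite{OAI26,Cla26}, it can also be solved in time $2^{O(N/(\eps^2\sqrt{\log N}))}\poly$.
\end{theorem}
\begin{proof}
Take $E=\eps n^{k-1+\delta}$ in case (a), and $E=\eps2^{-k}m$ in case (b). By (\ref{eq:smooth}) and (\ref{eq:csp}), there is a constant $c\ge1$ with $\Phi(p)^2\le cNE^2$ and $\|p\|_1\le(c/\eps)E$. Since $N\ge\eps^{-2}\ge4$, Theorem~\ref{th:general} applies with the parameters $cN$ and $c/\eps$. Moreover, $\log(c/\eps)/\log(cN)=\Theta(\lambda)$.
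\qed\end{proof}

\section{Lower Bounds}\label{s:lower}

The randomized SH \cite{SH90,MIT26} asserts that, for every $\eta>0$, no bounded-error algorithm decides 3-SAT on formulas of size $M$ in time $2^{M^{1-\eta}}$. We start from the following consequence of quasi-linear PCPs \cite{Din07}, which is derived in \cite[Section~6]{FLP16}.

\begin{proposition}\label{pr:start}
There are constants $0<c_0<c_1\le1$ and a polynomial-time reduction from 3-SAT formulas of size $M$ to $5$-regular graphs on $M^{1+o(1)}$ vertices with the following property. The maximum cut contains at least a $c_1$ fraction of the edges if the formula is satisfiable, and at most a $c_0$ fraction otherwise.
\end{proposition}

The next reduction multiplies the degree by $D$ while dividing the gap by only $\sqrt D$. It rests on a random embedding of $\ell_2$ into $\ell_1$, a tool that has also been used to prove the hardness of matrix norms \cite{BGGLT19}.

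\begin{lemma}\label{l:reduction}
For every $k\ge2$ there are constants $D_0$ and $c>0$ with the following property. Given a $5$-regular graph $H$ on $h$ vertices, and integers $t\ge1$ and $D_0\le D\le h$, we can construct in randomized time $\poly(h,t)$ an instance of \kCSP\ with $n=\Theta(th)$ variables. With probability $1-o(1)$, it has $m=\Theta(tDn^{k-1})$ constraints, and any $(1-c/\sqrt D)$-approximation of it distinguishes the two cases of Proposition~\ref{pr:start} for $H$.
\end{lemma}
\begin{proof}
Orient the edges of $H$ arbitrarily, and let $\rho=D/|E(H)|\le2/5$. Let $C$ be a large constant. For each $r\in[Ch]$ and each edge $uv$, independently let $\sigma_{r,uv}$ be $1$ or $-1$ with probability $\rho/2$ each, and $0$ otherwise. Put
\[ a_r=\sum_{uv\in E(H)}\sigma_{r,uv}(e_u-e_v)\in\{-5,\dots,5\}^h,\qquad
Y=\max_{x\in\{-1,1\}^h}\sum_r|\langle a_r,x\rangle| . \]

Suppose that $x$ cuts a fraction $\chi$ of the edges. Then $\langle a_r,x\rangle/2$ is a sum of independent symmetric $\{0,\pm1\}$ variables, with total variance $\chi D$. For such variables, the third absolute moment equals the variance. The $L^1$ Berry--Esseen theorem \cite{CGS11} therefore gives
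\[ \Exp|\langle a_r,x\rangle|=\sqrt{8\chi D/\pi}\pm O(1). \]
Moreover,
\[ \Exp\exp\big(|\langle a_r,x\rangle|/\sqrt D\big)\le2\exp\big(D(\cosh(2/\sqrt D)-1)\big)\le2e^3 . \]
Fix a small constant $\tau>0$. If $C$ is large enough, Bernstein's inequality shows that the average of $|\langle a_r,x\rangle|$ over $r$ is within $\tau\sqrt D$ of its mean, except with probability $2\cdot4^{-h}$. Take a union bound over $x$, and let $D_0$ be large enough. With probability $1-o(1)$,
\[ Y=Ch\sqrt D\,\big(\sqrt{8\chi^*/\pi}\pm2\tau\big), \]
where $\chi^*$ is the maximum cut fraction of $H$. For small $\tau$, the values of $Y$ in the two cases thus lie on opposite sides of a known interval of length $\Omega(h\sqrt D)$.

We also need the total weight. Each entry satisfies $\Exp|a_{ru}|\ge5\rho(1-\rho)^4=\Omega(D/h)$, and $\Exp\|a_r\|_1^2=O(D^2)$. Since the rows are independent, Chebyshev's inequality gives $\sum_r\|a_r\|_1=\Theta(hD)$ with probability $1-o(1)$.

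The instance has a class of $t$ variables for each vertex $u$, a class of $t$ variables for each $r$, and $k-2$ further classes of $th$ variables. For each pair $(r,u)$, consider every way to choose one variable from the class of $u$, one from the class of $r$, and one from each further class. For each choice, add $|a_{ru}|$ copies of the constraint that the product of the chosen variables equals $\mathrm{sign}(a_{ru})$. Put $w=t^2(th)^{k-2}$. Then $m=w\sum_r\|a_r\|_1=\Theta(tDn^{k-1})$.

Let $\bar x_u$, $\bar y_r$ and $\bar z_j$ be the averages of an assignment over the classes. The assignment satisfies
\[ \frac m2+\frac w2\Big(\sum_{r,u}a_{ru}\bar x_u\bar y_r\Big)\prod_j\bar z_j \]
constraints. By multilinearity, the optimum is $m/2+wY/2$. The two cases are therefore separated by $\Omega(wh\sqrt D)=\Omega(m/\sqrt D)$.
\qed\end{proof}

\begin{theorem}\label{th:lower}
Assume the randomized SH. Fix $k\ge2$, $\delta\in(0,1]$ and $\kappa\in[0,\delta/2]$ such that $\nu=1-\delta+2\kappa>0$. There is a constant $c'>0$ such that the following holds for $\eps=c'n^{-\kappa}$ and every $\eta>0$. No algorithm $(1-\eps)$-approximates \kCSP\ with $\Theta(n^{k-1+\delta})$ constraints in time $2^{N^{1-\eta}}\poly(n)$, where $N=n^{1-\delta}/\eps^2$.
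\end{theorem}
\begin{proof}
Apply Lemma~\ref{l:reduction} to a graph from Proposition~\ref{pr:start}, with $t=\lceil h^{1/\nu-1}\rceil$ and $D=\max\{D_0,\lfloor h^{2\kappa/\nu}\rfloor\}$. These choices are admissible for large $h$, because $2\kappa\le\nu\le1$. We get $n=\Theta(h^{1/\nu})$, $tD=\Theta(n^\delta)$ and $\sqrt D=\Theta(n^\kappa)$. For a small enough $c'$ we have $\eps\le c/\sqrt D$, and $N=\Theta(n^\nu)=\Theta(h)$. An algorithm as in the statement would therefore decide 3-SAT in time $2^{M^{1-\eta+o(1)}}$, where we may assume $\eta<1$.
\qed\end{proof}

For $\delta=1$, the theorem rules out time $2^{(1/\eps)^{2-\eta}}\poly(n)$ on dense instances. Theorems~\ref{th:main} and~\ref{th:lower} together place the optimal exponent between $N^{1-o(1)}$ and $O(N\gamma(\lambda))$.

\end{document}
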